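# Optimal Contention Resolution for k Units without Activation Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online contention resolution scheme (OCRS) for $k$ units sees independently active elements one at a time and may keep $k$ of them. It must keep each active element with a guaranteed probability, called its selectability. When the activation probabilities are given, the best selectability is known for every $k$ and equals $1-\Theta(1/\sqrt k)$. For *oblivious* schemes, which are not given these probabilities, it was known only for $k=1$.

We determine it for every $k$, by an explicit formula in the Poisson probabilities. For two units it is $4/(e^2+1)$, and in general it is $1-(\sqrt{\ln k}+O(1))/\sqrt k$. Withholding the probabilities therefore multiplies the optimal loss by $\Theta(\sqrt{\log k})$. The same asymptotic value is optimal for laminar matroids whose capacities are all at least $k$.

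## 1 Introduction

Contention resolution schemes turn a solution that is feasible on average into one that is always feasible. Chekuri, Vondrák and Zenklusen [2] developed them for submodular maximization, and Feldman, Svensson and Zenklusen [5] formulated the online version.

The most basic online case is that of a seller with $k$ identical units. Requests appear independently, at most $k$ in expectation, and each should be granted with high probability. This is Alaei's magician problem [1], which underlies $k$-unit prophet inequalities and reductions from many buyers to one.

Two kinds of schemes are known for it. The first, going back to Hajiaghayi, Kleinberg and Sandholm [8], scales demand down slightly and then serves greedily. It needs no information about individual requests, and it loses $O(\sqrt{\log k/k})$. The second kind [1, 4, 10] loses only $O(1/\sqrt k)$, but it uses the probabilities of the requests. We ask how well one can do without those probabilities, and answer the question exactly for every $k$.

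### 1.1 Oblivious Schemes for k Units

Elements $1,\dots,n$ arrive in this order. Element $i$ is *active* with probability $x_i$, independently of the others. An instance has *load* $\mu$ if $\sum_i x_i\le\mu$. The instances of load $k$ form the polytope of the uniform matroid of rank $k$.

**Definition 1.1.** An *oblivious $k$-unit OCRS* is a randomized online algorithm, one for each $n$, that is not given $x$. It learns whether an element is active when the element arrives, and accepts or rejects it at once. It accepts only active elements, and never more than $k$. It is *$c$-selectable at load $\mu$* if, on every instance of load $\mu$, each element $i$ is accepted with probability at least $cx_i$. The load is $k$ unless stated otherwise.

The algorithm may use $n$, $\mu$, the indices of the elements and its entire history. The instance is fixed before any randomness is drawn.

For an example, take $k=2$ and accept each active element with probability $t$ while supply lasts. If the first two elements are almost surely active, the third is accepted, when active, with probability about $t(1-t^2)<0.385$.

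A better rule accepts exactly one of the first two active elements, choosing the first with probability $4/(e^2+1)\approx0.477$, and always accepts the third. We will see that this rule is $4/(e^2+1)$-selectable, and that no oblivious rule is better.

### 1.2 Main Results

Fix positive integers $k$ and $m$, and let $\pi_j=e^{-m}m^j/j!$. Write $y^+=\max(y,0)$, and define

$$
c(k,m)=\min_{0\le\theta\le\pi_m}\ \frac{k\theta+\sum_{j\ge0}(\pi_j-\theta)^+}{1+\sum_{j<m}(\theta-\pi_j)^+},\qquad c_k=c(k,k). \tag{1}
$$

Our main result, proved in Section 2, is that $c(k,m)$ is the optimal selectability of an oblivious $k$-unit OCRS at load $m$. The first values at load $k$ are as follows. The value $c_1$ is due to Fu et al. [7].

| $k$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $c_k$ | $\dfrac1e$ | $\dfrac4{e^2+1}$ | $\dfrac{27}{2e^3+10}$ | $\dfrac{192}{5e^4+63}$ |
| approximately | 0.368 | 0.477 | 0.538 | 0.571 |

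Two types of instance explain the formula. First, any of the first $m$ active elements might have been certain to be active, so each must be accepted with probability at least $c$. Second, all the $x_i$ might be tiny. Then the number of active elements preceding the last element is nearly Poisson with mean $m$, so the remaining supply should go to the most likely Poisson counts.

Our scheme does exactly this, and we show that no other instance is worse for it. The optimality proof uses Ramsey's theorem to reduce an arbitrary scheme to one that only counts active elements, as Fu et al. [7] did for one unit.

In Section 3 we prove that $1-c_k=(\sqrt{\ln k}+O(1))/\sqrt k$. The logarithm lost by greedy schemes is thus unavoidable when $x$ is unknown. We also show that arbitrarily nested constraints of capacity at least $k$ cost no more, asymptotically, than a single one.

### 1.3 Further Related Works

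With $x$ known, Alaei [1] obtained selectability $1-1/\sqrt{k+3}$. Jiang, Ma and Zhang [10] determined the optimal value for each $k$, and also the optimal value $1/(3+e^{-2})$ for a knapsack.

Dinev and Weinberg [4] gave a simple $(1-O(1/\sqrt k))$-selectable scheme. They also proved a loss of $\Omega(\sqrt{\log k/k})$ against an almighty adversary, who chooses the order after seeing all the randomness. Their bound does not apply here, because our order is fixed in advance.

The closest work is that of Fu et al. [7]. Besides settling $k=1$, they showed that graphic and transversal matroids have no oblivious scheme of constant selectability. For general matroids, a nearly logarithmic number of samples restores a constant [6].

The use of Ramsey's theorem to make an algorithm order-invariant goes back at least to Moran, Snir and Manber [12]. Correa et al. [3] used it for prophet inequalities.

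## 2 An Optimal Oblivious k-Unit OCRS

A *profile* is a sequence $a=(a_0,a_1,\dots)$ in $[0,1]$ with $\sum_ja_j\le k$. Systematic sampling [11] turns a profile into a scheme.

**Definition 2.1.** Let $A_j=\sum_{h<j}a_h$. The *counting scheme* of $a$ draws one uniform number $U\in[0,1)$. It accepts an active element preceded by exactly $j$ active elements if and only if $[A_j,A_{j+1})$ contains a point of $U+\mathbb Z$.

These intervals are disjoint and lie in $[0,k)$, which contains exactly $k$ points of $U+\mathbb Z$. So the scheme is feasible, and it is clearly oblivious. The interval $[A_j,A_{j+1})$ contains such a point with probability $a_j$.

We next choose the profile. Since $\pi_{j+1}/\pi_j=m/(j+1)$, we have

$$\pi_0<\dots<\pi_{m-1}=\pi_m>\pi_{m+1}>\cdots.$$

List the nonnegative integers in nonincreasing order of $\pi_j$, with $m$ first.

**Definition 2.2.** Let $0\le\gamma\le\bar\gamma:=\min\{1,k/(m+1)\}$. The profile $a(\gamma)$ is built in two steps.

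1. Set $a_j=\gamma$ for $j\le m$, and $a_j=0$ for $j>m$.
2. Go through the list, raising each entry continuously to $1$. Stop as soon as $\sum_ja_j=k$.

Let $G(\gamma)=\sum_j\pi_ja_j(\gamma)$. Each entry of $a(\gamma)$ is continuous in $\gamma$, and all these profiles are supported on one finite set. Hence $G$ is continuous.

We have $G(0)>0$. We also have $G(\bar\gamma)<\bar\gamma$, because $a(\bar\gamma)$ has finite support and its entries are at most $\bar\gamma$. So there is a $\gamma^*\in(0,\bar\gamma)$ with $G(\gamma^*)=\gamma^*$.

**Theorem 2.3.** *The counting scheme of $a(\gamma^*)$ is $\gamma^*$-selectable at load $m$, and $\gamma^*\ge c(k,m)$.*

**Theorem 2.4.** *If an oblivious $k$-unit OCRS is $c$-selectable at load $m$, then $c\le c(k,m)$.*

Together the theorems give $\gamma^*=c(k,m)$. We prove them in turn.

### 2.1 Analysis of Selectability

Given that element $i$ is active, a counting scheme accepts it with probability $\mathbf E[a_N]$, where $N$ is the number of active elements before $i$. Here $N$ is a sum of independent Bernoulli variables, and $\mathbf E N\le m$.

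Our profile is neither monotone nor concave, so neither stochastic nor convex ordering bounds this expectation. We use the following theorem instead.

**Lemma 2.5** (Hoeffding [9, Theorem 5]). *Let $N$ be a sum of $n$ independent Bernoulli variables with $\mathbf EN=np$. For integers $0\le\ell\le np\le u\le n$,*

$$\Pr[\ell\le N\le u]\ \ge\ \Pr[\ell\le\mathrm{Bin}(n,p)\le u].$$

This applies only to intervals containing the mean. An exponential tilt lets us handle the smaller means as well.

**Lemma 2.6.** *Let $a$ be a finitely supported profile that is nondecreasing on $\{0,\dots,m\}$ and nonincreasing on $\{m,m+1,\dots\}$. Suppose that $\gamma>0$, $a_0\ge\gamma$ and $\sum_j\pi_ja_j\ge\gamma$. Then $\mathbf E[a_N]\ge\gamma$ for every finite sum $N$ of independent Bernoulli variables with $\mathbf EN\le m$.*

*Proof.* First suppose that $\mathbf EN=m$. For $y\ge0$, the set $\{j:a_j>y\}$ is either empty or a finite interval $[\ell,u]$ containing $m$.

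Adding summands that are identically zero does not change $N$. Lemma 2.5 therefore compares $N$ with $\mathrm{Bin}(n,m/n)$ for every large $n$. Letting $n\to\infty$ gives

$$\Pr[a_N>y]\ge\sum_{j:\,a_j>y}\pi_j.$$

Integrating over $y$ yields $\mathbf E[a_N]\ge\sum_j\pi_ja_j\ge\gamma$.

Now suppose that $\mathbf EN<m$. Let $p_1,\dots,p_r$ be the nonzero success probabilities of the summands. If $r\le m$, then $N\le m$, so $a_N\ge a_0\ge\gamma$ always.

Assume therefore that $r>m$. For $t\ge1$, let $N_t$ be a sum of independent Bernoulli variables with parameters $tp_h/(1-p_h+tp_h)$. Then

$$\Pr[N_t=j]=\frac{t^j\Pr[N=j]}{\mathbf E[t^N]}.$$

The mean of $N_t$ is continuous in $t$. It is below $m$ at $t=1$, and it tends to $r>m$ as $t\to\infty$. Fix $t>1$ with $\mathbf EN_t=m$. By the first case, $\mathbf E[a_{N_t}]\ge\gamma$.

Let $u$ be the largest index with $a_u\ge\gamma$. The shape of $a$ and the bound $a_0\ge\gamma$ imply that $a_j\ge\gamma$ exactly when $j\le u$. Hence $(a_j-\gamma)(1-t^{j-u})\ge0$ for every $j$. It follows that

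$$
\mathbf E[a_N-\gamma]\ \ge\ \mathbf E\big[(a_N-\gamma)\,t^{N-u}\big]
=t^{-u}\,\mathbf E[t^N]\ \mathbf E[a_{N_t}-\gamma]\ \ge\ 0.\qquad\square
$$

**Proof of Theorem 2.3.** Write $a=a(\gamma^*)$. The indices up to $m$ are raised in the order $m,m-1,\dots$. The larger indices are raised in the order $m+1,m+2,\dots$, and only after $a_m=1$. So $a$ has the shape required in Lemma 2.6. Also $a_0\ge\gamma^*$ and $\sum_j\pi_ja_j=\gamma^*$. The lemma shows that the scheme is $\gamma^*$-selectable.

Since $\gamma^*<\bar\gamma$, some entry is raised. Let $\theta$ be the Poisson probability of the last index raised. Entries with $\pi_j>\theta$ equal $1$, and entries with $\pi_j<\theta$ keep their initial values. Using $\sum_ja_j=k$ and $\theta\le\pi_m$, we get

$$
\gamma^*=k\theta+\sum_j(\pi_j-\theta)a_j
=k\theta+\sum_j(\pi_j-\theta)^+-\gamma^*\sum_{j<m}(\theta-\pi_j)^+ .
$$

Thus $\gamma^*$ equals the fraction in (1) at this $\theta$, and $\gamma^*\ge c(k,m)$. $\square$

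### 2.2 Optimality

The proof of Theorem 2.4 has three steps.

- We bound what a profile can achieve on the two types of instance from Section 1.2.
- We find, for any oblivious scheme, a large set of elements on which its acceptance probabilities are close to a profile.
- We place both types of instance on that set.

We allow any real load $\mu\ge1$ in this subsection. Put $q_j=e^{-\mu}\mu^j/j!$, and for $\theta\ge0$ let

$$
R_\mu(\theta)=\frac{k\theta+\sum_j(q_j-\theta)^+}{1+\sum_{j\le\mu-1}(\theta-q_j)^+}.
$$

For $\mu=m$, this is the fraction in (1).

**Lemma 2.7.** *Suppose a profile satisfies $a_j\ge\gamma$ for all $j\le\mu-1$, and $\sum_jq_ja_j\ge\gamma$. Then $\gamma\le R_\mu(\theta)$ for every $\theta\ge0$.*

*Proof.* Since $\sum_ja_j\le k$ and $0\le a_j\le1$,

$$
\gamma\le k\theta+\sum_j(q_j-\theta)a_j
\le k\theta+\sum_j(q_j-\theta)^+-\gamma\sum_{j\le\mu-1}(\theta-q_j)^+ .
$$

Rearranging proves the claim. $\square$

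Consider an oblivious scheme on $n$ elements. For nonempty $T\subseteq[n]$, let $f(T)$ be the probability that it accepts $\max T$ when the active elements among $1,\dots,\max T$ are exactly those of $T$. This probability is over the scheme's own randomness, and is not conditioned on its earlier decisions. It does not depend on $x$.

**Lemma 2.8.** *For every positive integer $L$ there is an $n$ with the following property. For every oblivious $k$-unit OCRS on $n$ elements, there are a set $S\subseteq[n]$ of size $L$ and a profile $a$ such that*

$$a_{|T|-1}\le f(T)\le a_{|T|-1}+1/L\qquad\text{for all nonempty }T\subseteq S.$$

We derive the theorem from this lemma and then prove the lemma.

**Proof of Theorem 2.4.** Suppose the scheme is $c$-selectable at load $\mu$. Take an integer $L\ge\mu$, and obtain $n$, $S$ and $a$ from Lemma 2.8.

For an integer $0\le j\le\mu-1$, choose $T\subseteq S$ of size $j+1$ and let $x$ be its indicator vector. This instance has load $\mu$, and $\max T$ is accepted with probability $f(T)$. Hence $a_j\ge c-1/L$.

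Next let $x_i=\mu/L$ on $S$ and $x_i=0$ elsewhere. The guarantee for the element $\max S$ gives $\mathbf E[a_B]\ge c-1/L$, where $B\sim\mathrm{Bin}(L-1,\mu/L)$. Let $\eta_L$ be the total variation distance between $B$ and the Poisson distribution with mean $\mu$. Then

$$\sum_jq_ja_j\ge c-1/L-\eta_L.$$

By Lemma 2.7, $c-1/L-\eta_L\le R_\mu(\theta)$. Since $\eta_L\to0$ as $L\to\infty$, we conclude that

$$c\le R_\mu(\theta)\qquad\text{for all }\theta\ge0. \tag{2}$$

Taking $\mu=m$ proves the theorem. $\square$

**Proof of Lemma 2.8.** Ramsey's theorem [13] states that for all positive integers $r,h,s$ there is an $n$ with the following property. Every coloring of the $r$-subsets of an $n$-set with $h$ colors admits an $s$-set whose $r$-subsets all have the same color.

Give each nonempty $T$ the color $\lfloor Lf(T)\rfloor\in\{0,\dots,L\}$. Apply Ramsey's theorem successively for $r=1,\dots,L$, each time inside the set found before. If $n$ is large enough, we end with a set $S$ of size $L$ on which the color of a subset depends only on its size.

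For $j<L$, let $a_j$ be $1/L$ times the color of the $(j+1)$-subsets of $S$. For $j\ge L$, let $a_j=0$. The required inequalities hold, and each $a_j$ lies in $[0,1]$.

It remains to check that $\sum_ja_j\le k$. Let $S_j$ consist of the first $j$ elements of $S$. When the active set is exactly $S$, the expected number of accepted elements is $\sum_{j=1}^Lf(S_j)$. Therefore $\sum_ja_j\le\sum_{j=1}^Lf(S_j)\le k$. $\square$

Inequality (2) also limits oblivious schemes for a knapsack. There the elements have sizes $s_i\le1$, the instances satisfy $\sum_is_ix_i\le1$, and the accepted sizes must total at most $1$.

**Corollary 2.9.** *No oblivious OCRS for a knapsack has selectability above $2/(e^2+1)\approx0.238$.*

*Proof.* For $1<\mu<2$, give every element size $1/\mu$. This is the one-unit problem at load $\mu$. The largest $q_j$ is $q_1=\mu e^{-\mu}$. Taking $\theta=q_1$ in (2) gives $c\le\mu/(e^\mu+\mu-1)$. Now let $\mu\to2$. $\square$

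This is below the optimum $1/(3+e^{-2})\approx0.319$ for known $x$ [10]. We do not prove a matching guarantee for knapsacks.

## 3 Non-existence of $(1-O(1/\sqrt k))$-selectable Oblivious OCRSs

We now determine the loss for large $k$. A laminar matroid is given by a family of sets, any two of them disjoint or nested, with an integer capacity $k_S$ for each set $S$. Its instances satisfy $\sum_{i\in S}x_i\le k_S$ for each $S$. A scheme may accept at most $k_S$ elements of $S$.

**Theorem 3.1.** *As $k\to\infty$,*

$$c_k=1-\frac{\sqrt{\ln k}+O(1)}{\sqrt k}.$$

*The same estimate holds for the best selectability that oblivious schemes can guarantee on all laminar matroids with capacities at least $k$.*

The uniform matroid of rank $k$ is one of these laminar matroids. It thus suffices to prove the impossibility for uniform matroids, in Section 3.1, and the guarantee for laminar matroids, in Section 3.2.

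### 3.1 Uniform Matroids

Let $m=k$ and $a=a(\gamma^*)$, so that $\gamma^*=c_k$. Put $\delta=1-c_k>0$ and $d=\lceil k\delta\rceil$.

The first $k$ entries of $a$ are at least $1-\delta$, so $\sum_{j\ge k}a_j\le k\delta\le d$. Since $a_j\le1$ and $\pi_j$ decreases for $j\ge k$,

$$
1-\delta=\sum_j\pi_ja_j\le\sum_{j<k+d}\pi_j,
\qquad\text{that is,}\qquad
\delta\ge\sum_{i\ge d}\pi_{k+i}. \tag{3}
$$

The bound $k!\le e\sqrt k\,(k/e)^k$ gives $\pi_k\ge1/(e\sqrt k)$. Consequently

$$
\pi_{k+i}=\pi_k\prod_{h=1}^i\Big(1+\frac hk\Big)^{-1}\ge\frac1{e\sqrt k}\exp\Big(-\frac{(i+1)^2}{2k}\Big).
$$

Write $z=\delta\sqrt k$, and keep the first $\lceil\sqrt k\rceil$ terms of the last sum in (3). Each of them has $i+1\le k\delta+\sqrt k+2\le(z+3)\sqrt k$. Hence

$$
\frac z{\sqrt k}\ge e^{-1-(z+3)^2/2},
\qquad\text{or equivalently}\qquad
(z+3)^2\ge\ln k-2\ln z-2 .
$$

If $z\le\sqrt{\ln k}$, then $2\ln z\le\ln\ln k$, so $z\ge\sqrt{\ln k-\ln\ln k-2}-3$ for large $k$. In either case,

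$$z\ge\sqrt{\ln k}-3-o(1).$$

This is the required lower bound on the loss.

### 3.2 Laminar Matroids

We use the scaled greedy rule of [8], with a maximal inequality to handle all the nested constraints at once.

Let $k\ge2$ and $\varepsilon=\sqrt{(\ln k)/k}<1$. Each active element *survives* independently with probability $1-\varepsilon$. A survivor is accepted whenever this violates no capacity. The rule is oblivious.

Fix an element $i$. The sets of the family that contain it form a chain $S_1\subset\dots\subset S_r$, with capacities $k_1,\dots,k_r\ge k$. Let $N_h$ count the survivors in $S_h\setminus\{i\}$. These counts are independent of whether $i$ is active and survives. If $i$ survives, it is accepted unless $N_h\ge k_h$ for some $h$.

Put $t=1/(1-\varepsilon)$ and $M_h=t^{N_h}/\mathbf E[t^{N_h}]$. The increments of $(N_h)$ are independent, so $(M_h)$ is a nonnegative martingale of mean one. Since $\mathbf EN_h\le(1-\varepsilon)k_h$,

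$$\mathbf E[t^{N_h}]\le e^{(t-1)\mathbf EN_h}\le e^{\varepsilon k_h}.$$

So $N_h\ge k_h$ implies

$$M_h\ge\exp\big(k_h(-\ln(1-\varepsilon)-\varepsilon)\big)\ge e^{k\varepsilon^2/2}=\sqrt k .$$

By Doob's maximal inequality, $\Pr[\max_hM_h\ge\sqrt k]\le1/\sqrt k$. The selectability is therefore at least

$$(1-\varepsilon)\Big(1-\frac1{\sqrt k}\Big)\ge1-\frac{\sqrt{\ln k}+1}{\sqrt k}.$$

Together with Section 3.1, this proves Theorem 3.1. $\square$

## References

[1] S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *SIAM Journal on Computing*, 2014.

[2] C. Chekuri, J. Vondrák and R. Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. *SIAM Journal on Computing*, 2014.

[3] J. Correa, P. Dütting, F. Fischer and K. Schewior. Prophet inequalities for i.i.d. random variables from an unknown distribution. *EC*, 2019.

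[4] A. Dinev and S. M. Weinberg. Simple and optimal online contention resolution schemes for $k$-uniform matroids. *ITCS*, 2024.

[5] M. Feldman, O. Svensson and R. Zenklusen. Online contention resolution schemes. *SODA*, 2016.

[6] M. Feldman, O. Svensson and R. Zenklusen. Nearly tight sample complexity for matroid online contention resolution. *SODA*, 2026.

[7] H. Fu, P. Lu, Z. G. Tang, A. Turkieltaub, H. Wu, J. Wu and Q. Zhang. Oblivious online contention resolution schemes. *SOSA*, 2022.

[8] M. Hajiaghayi, R. Kleinberg and T. Sandholm. Automated online mechanism design and prophet inequalities. *AAAI*, 2007.

[9] W. Hoeffding. On the distribution of the number of successes in independent trials. *Annals of Mathematical Statistics*, 1956.

[10] J. Jiang, W. Ma and J. Zhang. Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack. *SODA*, 2022.

[11] W. G. Madow. On the theory of systematic sampling, II. *Annals of Mathematical Statistics*, 1949.

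[12] S. Moran, M. Snir and U. Manber. Applications of Ramsey's theorem to decision tree complexity. *Journal of the ACM*, 1985.

[13] F. P. Ramsey. On a problem of formal logic. *Proceedings of the London Mathematical Society*, 1930.
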